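\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\f{\varphi}
\def\o{\omega}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\I{{\mathbb I}}
\def\J{{\mathbb J}}
\def\M{{\mathbb M}}
\def\BP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\Z{{\mathbb Z}}
\def\CT{{\mathcal T}}
\def\c{{\mathfrak{c}}}
\def\rr{\mathrel{\rho}}
\def\id{\mathop{\mathrm{id}}\nolimits}
\def\Th{\mathop{\mathrm{Th}}\nolimits}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf A SHORT PROOF OF VAUGHT'S CONJECTURE\\[1mm] FOR ALMOST CHAINABLE THEORIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A linear order on $Y\setminus F$ {\it chains} a relational structure $\Y$ over a finite set $F\subset Y$
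iff each of its increasing partial maps, extended by the identity on $F$, is a partial automorphism of $\Y$.
If such an order exists for some $F$, then $\Y$ is {\it almost chainable}.
Kurili\'c proved that the theory of an infinite almost chainable structure has one or continuum many countable models,
and characterized the first case.
We derive his theorem from textbook model theory.
The classification of chaining orders used in the original proof is replaced by one formula, which defines intervals of the chain inside $\Y$.
The other main tool of that proof, Rubin's theorem on linear orders, receives a short proof as well.
\end{abstract}

\section{Introduction}\label{S1}
The purpose of this note is to simplify the proof of the main theorem of Kurili\'c's paper \cite{K2}.
Let $I(\CT ,\o)$ be the number of isomorphism types of countable models of a complete theory $\CT$.
Vaught's conjecture, which goes back to \cite{Vau}, says that for countable $\CT$ this number is at most $\o$ or equals $\c$.
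Kurili\'c showed that $I(\CT ,\o)\in \{1,\c\}$ for monomorphic theories \cite{K1}, for almost chainable theories \cite{K2}
and, later, for theories admitting finite monomorphic decompositions \cite{K3}.

The proof in \cite{K2} has two deep ingredients.
One is Rubin's theorem \cite{Rub} that $I(\CT ,\o)\in \{1,\c\}$ for theories of linear orders.
The other is the description of all the orders chaining a given structure,
which Gibson, Pouzet and Woodrow \cite{Gib} obtained from the work of Frasnay \cite{Fras} and of Hodges, Lachlan and Shelah \cite{HLS}.
They are combined with Fra\"{\i}ss\'e's theorems on kernels and ages \cite{Fra} and with a case analysis concerning end points.

We use neither that description, nor those theorems of Fra\"{\i}ss\'e, nor the case analysis.
Instead we observe that, unless every order chains the structure,
each interval which is not too close to the ends of the chain is definable in the structure with parameters.
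A countable structure defines only countably many orders, so it remains to apply Rubin's theorem to one such interval.

Section \ref{S2} lists standard facts, and the argument just described is given in Section \ref{S4}.
A reader who takes Rubin's theorem for granted, as \cite{K2} does, can skip Section \ref{S3}.
Since that theorem is itself a special case of the result, we prove it there:
any countable order is coded into a saturated model by making some of its intervals atomic.
This needs neither the self-additive orders of Rubin \cite{Rub} and Rast \cite{Ras}
nor the stationarily ordered types of Moconja and Tanovi\'c \cite{MT} (these papers treat coloured orders too; we do not need colours).

Several ideas are borrowed.
The passage from linear orders to models of $\CT$ in Fact \ref{F4}, and the plan of losing only a countable factor in that passage, come from \cite{K1,K2}.
The first step of Claim \ref{C3} is the classical way of extracting an order from an indiscernible sequence which is not an indiscernible set (see Morley \cite{Mor}).
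Claim \ref{C1} is close to Rosenstein's results on $\o$-categorical orders and their finite axiomatizability \cite{Ros1}.
Replacing convex sets by elementarily equivalent ones, and reading an order off the marked classes of a convex equivalence relation,
are methods of \cite{Rub,Ras}, although our equivalence relation is a different one.

\section{Preliminaries. Orders and almost chainable structures}\label{S2}
A structure is called $\o$-categorical iff its theory is.
Finite structures count as countable and $\o$-categorical, and linear orders may be empty.
Types are complete and have no parameters, unless stated otherwise.
The next two facts are the only quoted results, apart from the compactness and L\"owenheim--Skolem theorems.
For the first one see \cite[Section 2.3]{CK}.

\begin{fac}\label{F1}
Let $\CT$ be a complete theory in a countable language.

(a) $\CT$ is $\o$-categorical iff all its types are isolated,
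iff some (equivalently, every) model of $\CT$ realizes only finitely many $n$-types, for each $n$.

(b) If $\CT$ has no countable saturated model, then it has $\c$ types, and so $I(\CT ,\o)=\c$.

(c) If $\CT$ has a countable saturated model, then every countable model of $\CT$ embeds into it elementarily, and $\CT$ has a countable atomic model.
\end{fac}

\paragraph{Linear orders}
We write $\A \equiv_k \B$ iff $\A$ and $\B$ satisfy the same sentences of quantifier rank $\leq k$.
The following is given by Ehrenfeucht--Fra\"{\i}ss\'e games; see \cite[Chapters 6 and 13]{Ros}.

\begin{fac}\label{F2}
(a) On linear orders $\equiv_k$ has finitely many classes, each defined by a sentence.

(b) If $\A_i \equiv_k \B_i$ for all $i$ in a linear order $\I$, then $\sum_{i\in \I}\A_i \equiv_k \sum_{i\in \I}\B_i$. Hence the same is true for $\equiv$.

(c) $\A \equiv_{k+1}\B$ iff for each decomposition $\A =\A'+1+\A''$ there is a decomposition $\B =\B'+1+\B''$
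with $\A'\equiv_k \B'$ and $\A''\equiv_k \B''$, and vice versa.

\noindent
Parts (a) and (b) remain true if finitely many points are named by constants.
\end{fac}

By an {\it interval} of a linear order $\X$ we always mean a suborder $(a,b)$, where $a<b$ belong to $X\cup \{-\infty ,\infty\}$.
So $\X$ is an interval of itself, and an interval of an interval of $\X$ is an interval of $\X$.
By relativization of formulas, the theory of an interval is determined by the type of its end points.

\begin{fac}\label{F3}
Let $\X$ be a linear order.

(a) If $\J_1,\dots ,\J_r$ are disjoint $\o$-categorical convex suborders of $\X$, then the $n$-tuples from their union realize only finitely many types in $\X$.
In particular, a finite sum of $\o$-categorical orders is $\o$-categorical.

(b) If $\X$ is countable and saturated (resp.\ atomic), then so are its intervals.
\end{fac}
\dok
(a) By Fact \ref{F2}(b), the type of such a tuple is known once we know, for each $l$, which entries lie in $\J_l$ and what type they have there.
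Now use Fact \ref{F1}(a).

(b) Let $\J$ be an interval and let $\bar e$ list those of its end points which are in $X$.
A type of $\J$ over a finite set $S$ relativizes to a partial type of $\X$ over $S$ and $\bar e$, so saturation is inherited.
Let $\X$ be atomic and $\bar c$ a tuple from $\J$. The type of $\bar e\bar c$ in $\X$ is isolated by a formula, say of rank $k$.
If $(\J ,\bar d)\equiv_k (\J ,\bar c)$, then $(\X ,\bar e\bar d)\equiv_k (\X ,\bar e\bar c)$ by Fact \ref{F2}(b).
So $\bar e\bar d$ and $\bar e\bar c$ have the same type in $\X$, whence $\bar d$ and $\bar c$ have the same type in $\J$.
By Fact \ref{F2}(a) this type is isolated.
\kdok

\paragraph{Almost chainable structures}
Let $\Y$ be an infinite structure of a relational language $L$, let $F\subset Y$ be finite, and let $\X$ be a linear order on $X=Y\setminus F$.
We say that $\X$ {\it chains $\Y$ over $F$} iff $\id_F\cup f$ is a partial automorphism of $\Y$ for each strictly increasing partial map $f$ of $\X$.
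It is clearly enough to consider finite $f$.
If such an $\X$ exists, $\Y$ is {\it $F$-chainable}, and $\Y$ is {\it almost chainable} iff it is $F$-chainable for some finite $F$.
The minimal such $F$ is the {\it kernel} of $\Y$; all we use is that $\Y$ is chainable over it.
A complete theory is almost chainable iff its models are.

Let $\X$ chain $\Y$ over $F$.
The {\it pattern} of a tuple from $F\cup X$ records which entries are equal to which elements of $F$, and how the other entries compare in $\X$.
Chaining says exactly that tuples with the same pattern satisfy the same atomic formulas.
So each relation of $\Y$ is given by a finite set of patterns.

In particular, $\Y$ has only countably many different relations, and $\Th (\Y)$ says which symbols denote the same one.
Deleting the repeated symbols affects neither isomorphisms nor partial automorphisms of models of $\Th (\Y)$.
Thus {\it we may, and do, assume that $L$ is countable}.

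For a linear order $\X'$, taken disjoint from $F$, let $\Y_{\X'}$ be the $L$-structure on $F\cup X'$ whose relations are given by the same sets of patterns.
Then $\X'$ chains $\Y_{\X'}$ over $F$.

\begin{fac}\label{F4}
(a) If $\X'\equiv \X$, then $\Y_{\X'}\equiv \Y$.

(b) If $\X$ is $\o$-categorical, then so is $\Y$.
\end{fac}
\dok
Order $F$ arbitrarily. Its points are the first $|F|$ points of $F+\X$ and of $F+\X'$, so every pattern is expressed by a formula of the language of order.
Hence $\Y$ and $\Y_{\X'}$ are defined in $F+\X$ and $F+\X'$ by the same formulas without parameters.
Now (a) follows from Fact \ref{F2}(b), and (b) from Facts \ref{F3}(a) and \ref{F1}(a).
\kdok

\section{Theories of linear orders}\label{S3}
\begin{te}[Rubin]\label{TR}
If a linear order $\X$ is not $\o$-categorical, then $I(\Th (\X),\o)=\c$.
\end{te}
The proof follows two claims, which produce many disjoint intervals that are not $\o$-categorical.
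By Fact \ref{F2}(a), for each $k\in \o$ there is a sentence
$$
\theta_k: \quad \mbox{``for all intervals $\I$ and $\J$, if $\I \equiv_k \J$, then $\I \equiv_{k+1}\J$''.}
$$
If it holds in a linear order, then it holds in each of its intervals.

\begin{cla}\label{C1}
Let $\X$ be a linear order.

(a) If $\X \models \theta_k$, then $\X \models \theta_{k+1}$. Consequently, if $\X \models \theta_k$, then $\equiv_k$ and $\equiv$ coincide on the intervals of $\X$.

(b) $\X$ is $\o$-categorical iff its intervals have only finitely many theories, iff $\X \models \theta_k$ for some $k$.
\end{cla}
\dok
(a) Let $\I \equiv_{k+1}\J$ be intervals. The summands matched in Fact \ref{F2}(c) are $\equiv_k$-equivalent intervals of $\X$,
so by $\theta_k$ they are $\equiv_{k+1}$-equivalent. By Fact \ref{F2}(c) again, $\I \equiv_{k+2}\J$.

(b) If $\X$ realizes finitely many $2$-types, then its intervals have finitely many theories.
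Conversely, by Fact \ref{F2}(b) the type of $x_1<\dots <x_n$ is determined by the theories of $(-\infty ,x_1),(x_1,x_2),\dots ,(x_n,\infty)$.
So Fact \ref{F1}(a) gives the first equivalence.
Finitely many theories are distinguished by sentences of some bounded rank $k$, and then $\theta_k$ holds.
The converse follows from (a) and Fact \ref{F2}(a).
\kdok

\begin{cla}\label{C2}
If $\X$ is not $\o$-categorical, then some countable $\X'\equiv \X$ has a subset $Q$ of the order type of $\,\Q$
such that no interval $(a,b)$ of $\X'$ with $a<b$ in $Q$ is $\o$-categorical.
\end{cla}
\dok
By Claim \ref{C1}(b) we need $(a,b)\models \neg \theta_k$, for all $a<b$ in $Q$ and all $k$.
Since $\neg\theta_k$ passes to larger intervals and to smaller $k$, by compactness it suffices to find, for given $k$ and $n$,
points $x_1<\dots <x_n$ of $X$ with $(x_j,x_{j+1})\models \neg \theta_k$ for all $j<n$. Suppose that there are none.

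Take a finite set $D\subset X\cup \{-\infty ,\infty\}$. Going from left to right, split it into consecutive blocks $D_1<\dots <D_s$,
making each block as long as possible subject to
$$
(u_j,v_j)\models \theta_k, \quad \mbox{where } u_j=\min D_j \mbox{ and } v_j=\max D_j .
$$
(A singleton qualifies, since the empty order satisfies $\theta_k$.)
By maximality, $(u_j,u_{j+1})\models \neg \theta_k$ for $j<s$. As $u_2,\dots ,u_{s-1}\in X$, we have $s\leq n+1$.

Call a {\it piece} each of the gaps $(v_j,u_{j+1})$ and each interval of one of the orders $(u_j,v_j)$.
If $N$ is the number of $\equiv_k$-classes, then by Claim \ref{C1}(a) the pieces have at most $s(N+1)$ theories.
Cutting at the points $u_j$ and $v_j$, we can write any interval with end points in $D$ as $\I_1+1+\dots +1+\I_t$, where $t<2s$ and the $\I_l$ are pieces.
So, by Fact \ref{F2}(b), the number of theories of such intervals has a bound depending only on $k$ and $n$.
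Since $D$ was arbitrary, the same bound holds for all intervals of $\X$, contrary to Claim \ref{C1}(b).
\kdok

\noindent
{\bf Proof of Theorem \ref{TR}.}
By Fact \ref{F1}(b) we may assume that there is a countable saturated $\M \equiv \X$, and by Fact \ref{F1}(c) it contains a set $Q$ as in Claim \ref{C2}.
Given a countable linear order $\A$, choose points $a_i<b_i<c_i$ in $Q$, for $i\in A$, such that $c_i<a_j$ whenever $i<j$.
By Facts \ref{F3}(b) and \ref{F1}(c) there are countable atomic orders $\BP_i\equiv (a_i,b_i)$.
Let $\M_\A$ be obtained from $\M$ by replacing each $(a_i,b_i)$ with $\BP_i$. Then $\M_\A\equiv \X$, by Fact \ref{F2}(b).
There are $\c$ countable order types, so it is enough to recover the order type of $\A$ from that of $\M_\A$.

Call an interval of $\M_\A$ {\it rich} iff it is saturated and not $\o$-categorical. Fact \ref{F3}(b) yields the following.
\begin{itemize}\itemsep 0mm
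\item[(1)] No interval of $\BP_i$ is rich. Indeed, if it is saturated as well as atomic, then all types of its theory are isolated.
\item[(2)] If $u<v$ in $\M_\A$ and $[u,v]$ meets no $\BP_i$, then $(u,v)$ is saturated, being an interval of $\M$.
\item[(3)] If $(u,v)$ is rich and $u<w<v$, then $(u,w)$ or $(w,v)$ is rich. Indeed, both are saturated, and by Fact \ref{F3}(a) they are not both $\o$-categorical.
\end{itemize}
For $x\leq y$ in $\M_\A$, let $x\sim y$ and $y\sim x$ iff no rich interval has both end points in $[x,y]$.
By (3), $\sim$ is an equivalence relation with convex classes.
Call a class {\it large} iff it contains points $u<v$ such that $(u,v)$ is not $\o$-categorical. These notions are preserved by isomorphisms.

By (1), $[a_i,b_i]$ lies in one class $C_i$, which is large.
By (2), $(b_i,c_i)$ is rich, so $C_i<C_j$ for $i<j$.
Finally, let $u<v$ witness that a class $C$ is large. Then $(u,v)$ is neither rich nor $\o$-categorical, so it is not saturated.
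By (2), $[u,v]$ meets some $\BP_i$, and $C=C_i$.
Thus the large classes form an order isomorphic to $\A$.
\kdok

\section{Vaught's Conjecture}\label{S4}
We now prove the main theorem of \cite{K2}. The language may have any cardinality (see Section \ref{S2}).

\begin{te}[Kurili\'c]\label{TM}
Let $\CT$ be a complete relational theory with an infinite almost chainable model. Then $I(\CT ,\o)\in \{1,\c\}$,
and $I(\CT ,\o)=1$ exactly when some countable model of $\CT$ is chained over its kernel by an $\o$-categorical linear order.
\end{te}

\subsection{Preliminaries}
\begin{cla}\label{C3}
Let $\X$ chain an infinite structure $\Y$ over $F$, and suppose that some linear order on $Y\setminus F$ does not.
Then there is $m\in \o$ with the following property.
If $\X'\equiv \X$, $a<b$ in $\X'$, and there are at least $m$ points below $a$ and at least $m$ points above $b$,
then both the set $(a,b)$ and its order are definable in $\Y_{\X'}$ with parameters.
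\end{cla}
\dok
Suppose that, for each finite $D\subset X$, every transposition of two neighbouring elements of $D$ is an automorphism of the substructure on $F\cup D$.
These transpositions generate all permutations of $D$, and any injection $f:D\to X$ is a permutation of $D$ followed by an increasing map.
So $\id_F\cup f$ is always a partial automorphism, and every order on $X$ chains $\Y$ over $F$, which is false.

Hence there are a strictly increasing tuple $(\bar p,u,v,\bar q)$ in $\X$, say of length $m$,
and an atomic or negated atomic formula $\f$ with parameters from $F$ such that
\begin{equation}\label{E1}
\f (\bar p,u,v,\bar q)\land \neg \f (\bar p,v,u,\bar q) \tag{$*$}
\end{equation}
holds in $\Y$. The truth of $\f$ depends only on patterns, so \eqref{E1} holds in $\Y_{\X'}$ for every strictly increasing $m$-tuple from $\X'$.

Choose such a tuple of the form $(\bar p',a,b,\bar q')$, and write $x\rr y$ iff $\Y_{\X'}\models \f (\bar p',x,y,\bar q')$.
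By \eqref{E1}, for different $x,y\in [a,b]$ we have $x\rr y$ iff $x<y$.
On the other hand, if $x$ is any element of $F\cup X'$ outside $[a,b]$,
then $(\bar p',a,x,\bar q')$ and $(\bar p',b,x,\bar q')$ have the same pattern, so $a\rr x$ iff $b\rr x$. Therefore
$$
(a,b)=\{ x : x\neq a \,\land\, x\neq b \,\land\, a\rr x \,\land\, \neg\, (b\rr x)\},
$$
and the order of this set is defined by $x\neq y\land x\rr y$.
\kdok

\subsection{Proof}
By Fact \ref{F4}(a) and the L\"owenheim--Skolem theorem, $\CT$ has a countable almost chainable model.
Let $\Y$ be any such model and $F$ any finite set over which it is chainable, for example its kernel.
We show that $I(\CT ,\o)=1$ in Case A and $I(\CT ,\o)=\c$ in Case B. This proves both assertions of Theorem \ref{TM}.

\medskip
\noindent
{\bf Case A:} {\it Some $\o$-categorical order chains $\Y$ over $F$.} Then $I(\CT ,\o)=1$, by Fact \ref{F4}(b).

\medskip
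\noindent
{\bf Case B:} {\it No $\o$-categorical order chains $\Y$ over $F$.}
Fix an order $\X$ which chains $\Y$ over $F$.
An order on $Y\setminus F$ of the type of $\Q$ does not do so; let $m$ be given by Claim \ref{C3}.

The set $X_0$ of the points of $\X$ having more than $m$ points on each side is cofinite in $X$.
By compactness there are a countable $\X'\succ \X$ and $a<b$ in $\X'$, with at least $m$ points below $a$ and at least $m$ above $b$,
such that $X_0$ is contained in $\J :=(a,b)$.
If $\J$ were $\o$-categorical, then by Fact \ref{F3}(a), applied to $\J$ and the finitely many points of $X$ outside it,
the $n$-tuples from $X$ would realize finitely many types in $\X'$, and hence in $\X$. So $\X$ would be $\o$-categorical, which it is not.

Thus, by Theorem \ref{TR}, there are $\c$ non-isomorphic countable orders $\J'\equiv \J$.
Replacing $\J$ with any of them turns $\X'$ into an order $\X''\equiv \X$, by Fact \ref{F2}(b).
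By Fact \ref{F4}(a), $\Y_{\X''}$ is a countable model of $\CT$, and by Claim \ref{C3} the order $\J'$ is definable in it with parameters.
But only countably many orders are so definable in one countable model, and isomorphic models yield the same order types.
Hence $\c \leq I(\CT ,\o)\cdot \o$. Since the language is countable, $I(\CT ,\o)=\c$.
\kdok

\noindent
{\bf Remark.} We did not need to know that all models of $\CT$ are almost chainable (Theorem 3.1 of \cite{K2}), but this is quickly seen too.
Let $\Z \equiv \Y$. The elementary diagram of $\Z$ is consistent with the theory of $\Y$ expanded by the order of $\X$ and by names for the points of $F$.
So $\Z$ is, up to isomorphism, a substructure of some $\Y_{\X'}$, and the order induced by $\X'$ chains it over $F\cap Z$.
By symmetry, the least possible size of $F$ is the same in all models of $\CT$.

\end{document}
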